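\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fb}{f_{\mathrm{b}}}
\newcommand{\fr}{f_{\mathrm{r}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the stability threshold]{A short proof of the
stability threshold for the hard-sphere Boltzmann equation near equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Shen and Zhang proved that a global Maxwellian is stable for the
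hard-sphere Boltzmann equation in Gaussian-weighted $L_v^2H_x^s$ when $s>1$,
and that the solution map is not uniformly continuous when $0\le s<1$. We give
short proofs of both results, and show that the endpoint $s=1$ lies on the
unstable side. Instability follows from one contraction in a weighted supremum
norm and one integration along characteristics. Stability follows from a
product estimate on planes, with no frequency decomposition. The two proofs
rest on the same fact: $H^s(\R^2)$ embeds in $L^\infty$ exactly when $s>1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Boltzmann equation for hard spheres,
\begin{equation}\label{eq:F}
(\pa_t+v\cdot\nabla_x)F=Q(F,F),\qquad t\ge0,\quad x,v\in\R^3 .
\end{equation}
Here $Q(F,G)=Q^+(F,G)-F\,A[G]$, where
\begin{align*}
Q^+(F,G)(v)&=\int_{\R^3}\int_{\Sp}|(v-u)\cdot\omega|\,F(v^*)G(u^*)\,d\omega\,du,\\
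A[G](v)&=2\pi\int_{\R^3}|v-u|\,G(u)\,du,
\end{align*}
and $v^*=v-[(v-u)\cdot\omega]\omega$, $u^*=u+[(v-u)\cdot\omega]\omega$.

Global solutions near a Maxwellian go back to Ukai \cite{Uka74}. In the whole
space they can be constructed by Guo's energy method \cite{Guo04}, which Duan,
Liu and Xu \cite{DLX16} carried down to the spatial regularity $B^{3/2}_{2,1}$.
Below that level, functions of $x$ no longer form an algebra. T.~Chen,
Denlinger and Pavlovi\'c \cite{CDP19} used dispersion to obtain local
well-posedness in $H^s_x$ for $s>1$. Ill-posedness for $s<1$ was found by
X.~Chen and Holmer \cite{CH24} for the constant kernel, and was extended to soft
potentials in \cite{CSZ24} and to hard spheres in \cite{CGSZ26}. Recently
X.~Chen, Shen and Zhang \cite{CSZ26} showed that $s=1$ is also the threshold for
global stability near equilibrium. Our purpose is to give a simpler proof of
both halves of their result.

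Let $\mu(v)=e^{-2|v|^2}$ and write $F=\mu+f=\mu+\mu^{1/2}g$. Then \eqref{eq:F}
is equivalent to each of
\begin{align}
(\pa_t+v\cdot\nabla_x)f&=Q(\mu,f)+Q(f,\mu)+Q(f,f),& f(0)&=f^{\ini},\label{eq:f}\\
(\pa_t+v\cdot\nabla_x+L)g&=\Gamma(g,g),& g(0)&=g^{\ini},\label{eq:g}
\end{align}
where $\Gamma(g_1,g_2)=\mu^{-1/2}Q(\mu^{1/2}g_1,\mu^{1/2}g_2)$ and
\[
Lg=-\Gamma(\mu^{1/2},g)-\Gamma(g,\mu^{1/2})=\nu g-Kg,\qquad \nu=A[\mu]\sim\lra{v}.
\]
Solutions are understood in the mild sense, that is, after integration along
free characteristics. Implicit constants depend at most on the Sobolev index.

\begin{theorem}[Instability]\label{thm:instability}
Let $s_0\in[0,1]$ and $\alpha\in(0,1]$. For every $M\ge M_0(\alpha)$ there are a
time $T_*^M\sim M^{-1}$ and two solutions $f_1^M,f_2^M$ of \eqref{eq:f}, with
nonnegative $C_c^\infty$ data and
$e^{\lra{v}^2}f_j^M\in C([0,T_*^M];L^2_vH^1_x)$, such that
\begin{align}
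\n{e^{\lra{v}^2}f_j^M(0)}_{L^2_vH^{s_0}_x}&\sim\alpha,\qquad j=1,2,\label{eq:size}\\
\n{e^{\lra{v}^2}(f_1^M(0)-f_2^M(0))}_{L^2_vH^1_x}&\lesssim M^{-1},\label{eq:close}\\
\n{f_1^M(T_*^M)-f_2^M(T_*^M)}_{L^2_vH^{s_0}_x}&\gtrsim\alpha.\label{eq:far}
\end{align}
In particular, the solution map is not uniformly continuous from the weighted
space $L^2_vH^{s_0}_x$ to the unweighted one.
\end{theorem}

Since $M^{-1}\le(\ln M)^{-1}$, the case $\alpha=1$, $s_0<1$ contains
\cite[Theorem 1.1]{CSZ26}. Small $\alpha$ gives the small-data version mentioned
there. The endpoint $s_0=1$ is not covered by \cite{CSZ26} or \cite{CGSZ26}.

Let $\PP_0$ be the orthogonal projection of $L^2_v$ onto
$\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}\mu^{1/2}$, and let $\PP_1=I-\PP_0$. Put
$\HH=L^2_vH^s_x$ and $\Lambda=|\nabla_x|/\lra{\nabla_x}$. With time norms taken
over $(0,\infty)$, set
\begin{align*}
\mathcal{E}(g)&=\n{g}_{L^\infty_t\HH}+\n{\lra{v}^{1/2}\PP_1g}_{L^2_t\HH}
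+\n{\Lambda\PP_0g}_{L^2_t\HH},\\
\mathcal{N}(g)&=\n{\nu^{-1/2}\Gamma(g,g)}_{L^2_t\HH}.
\end{align*}
The second result is \cite[Theorem 1.2]{CSZ26}, with the uniqueness class made
explicit.

\begin{theorem}[Global Stability]\label{thm:stability}
For $s>1$ there are $\ve_0,C_0>0$ with the following property. If
$\n{g^{\ini}}_{\HH}\le\ve_0$, then \eqref{eq:g} has a solution
$g\in C([0,\infty);\HH)$ with
\[
\mathcal{E}(g)+\mathcal{N}(g)\le C_0\n{g^{\ini}}_{\HH}.
\]
It is the only solution for which $g\in L^\infty_t\HH$ and
$\nu^{-1/2}\Gamma(g,g)\in L^2_t\HH$ on bounded time intervals. Two such solutions
satisfy $\mathcal{E}(g_1-g_2)\le C_0\n{g_1^{\ini}-g_2^{\ini}}_{\HH}$.

Equivalently, \eqref{eq:f} has a unique global solution with
$\n{e^{\lra{v}^2}f}_{L^\infty_t\HH}\le C_0\n{e^{\lra{v}^2}f^{\ini}}_{\HH}$, and the
solution map is Lipschitz in this weighted norm, uniformly in time.
\end{theorem}

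\subsection{Outline of the Proof}
We use no result of \cite{CSZ26} or \cite{CGSZ26}. Besides Sobolev embeddings
and the usual collisional changes of variables, we quote only the classical
facts \eqref{eq:classical} about $L$ and $\Gamma$.

Section \ref{sec:instability} proves Theorem \ref{thm:instability}. The
mechanism is that of \cite{CH24,CGSZ26,CSZ26}: particles $\fb$, moving in thin
tubes through the origin, deplete a slow packet $\fr$ through the loss term. The
proof in \cite{CSZ26} builds an approximate solution on a lattice of directions,
shows by geometric estimates that all error terms tend to zero, and iterates
over a growing number of time steps. Many of these estimates are imported from
\cite{CGSZ26}.

We avoid these steps by two observations. First, the theorem does not require
the norm deflation proved in those papers. It is enough to remove a small fixed
fraction of $\fr$, and this happens within the local existence time. Second,
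the gain term does not see a spike of height $\delta^{-2}$ and width $\delta$ in
velocity, although the $L^2_v$ norm of the spike is of order $\delta^{-1/2}$.
The classical local theory with a decreasing Gaussian weight, as in
\cite{Lan75}, therefore accommodates $\fr$ uniformly in $\delta$. Since the width
of the tubes enters no error estimate, we may give them the logarithmic profile
that shows that a point has zero capacity in the plane. This yields the
endpoint.

Section \ref{sec:stability} proves Theorem \ref{thm:stability}. As in
\cite{CSZ26}, we combine a dissipation estimate with a bilinear estimate, and
reduce the latter by Cauchy--Schwarz to a bound for $|v-u|^{1/2}g_1(v)g_2(u)$.
The dissipation estimate is known \cite{Guo04,Duan11}. We prove it in a few
lines by dividing by the transport symbol, as is done for averaging lemmas
\cite{GLPS88}, so that no macroscopic equations or modified energy are needed.

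For the bilinear estimate, \cite{CSZ26} treats four frequency interactions, and
uses a Duhamel expansion and four space-time estimates for the high-high one.
We instead slice $\R^3$ into planes, multiply on each plane, and use that two
one-dimensional waves of different speeds cross only once. This last principle
is familiar from discrete velocity models \cite{Tar80,Bon87}. Hu, Liu, Peng and
Zhou \cite{HLPZ26} combined it with transverse Besov product estimates near
vacuum. The additional point here is to measure each slice by the quadratic form
$(\Lambda\phi,\phi)_{H^s}$. It is strong enough to control products, and its time
derivative requires only the degenerate dissipation $\Lambda g\in L^2_t\HH$. One
estimate thus covers all frequencies.

\section{Instability}\label{sec:instability}

\subsection{Weighted Collision Estimates and Local Solutions}
For $0<\delta\le1$ let
\[
w(v)=1+\delta^{-2}\,1_{\{|v|\le\delta\}},
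\]
and write $S(t)f(x,v)=f(x-tv,v)$. No constant below depends on $\delta$.

\begin{lemma}\label{lem:spike}
If $W=we^{-\beta|v|^2}$ with $\frac32\le\beta\le2$, then
\[
A[W]\lesssim\lra{v},\qquad Q^+(W,W)\lesssim\lra{v}e^{-\beta|v|^2}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\int\lra{u}W(u)\,du\lesssim1+\delta$. For the second,
put $r=|v-u|$ and $v_\pm=\frac12(v+u\pm r\sigma)$. The $\sigma$-representation of
the gain term and conservation of energy give
\[
Q^+(W,W)(v)=\frac12e^{-\beta|v|^2}\int_{\R^3}re^{-\beta|u|^2}
\int_{\Sp}w(v_+)w(v_-)\,d\sigma\,du .
\]
Each set $\{\sigma\in\Sp:|v_\pm|\le\delta\}$ has diameter at most $4\delta/r$, hence
area $O(\delta^2/r^2)$. The two sets meet only if $r\le2\delta$. Therefore
\[
r\int_{\Sp}w(v_+)w(v_-)\,d\sigma\lesssim r+r^{-1}+\delta^{-3}1_{\{r\le2\delta\}},
\]
and the integral of the right side against $e^{-\beta|u|^2}du$ is $O(\lra{v})$.
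\end{proof}

\begin{proposition}\label{prop:local}
There is an absolute constant $\theta_0\in(0,\frac1{12}]$ with the following
property. Let $M\ge1$, $0<\theta\le\theta_0$ and $T=\theta/M$. If
$f^{\ini}\in C_c^\infty(\R^6)$ and $|f^{\ini}|\le Mw\mu$, then \eqref{eq:f} has a
continuous solution on $[0,T]$, of class $C^1$ along characteristics, such that
$e^{\lra{v}^2}f\in C([0,T];L^2_vH^1_x)$ and
\begin{equation}\label{eq:local}
|f(t)-S(t)f^{\ini}|\lesssim\theta M\,w(v)e^{-\frac32|v|^2}.
\end{equation}
\end{proposition}

\begin{proof}
For $\eta>0$ equip $E=C_0(\R^3)\cap H^1(\R^3)$ with the norm
\[
\n{\phi}_E=\n{\phi}_{L^\infty}+\eta\big(\n{\phi}_{L^2}+\n{\nabla\phi}_{L^2}\big).
\]
For every $\eta$ we have $\n{\phi\psi}_E\le\n{\phi}_E\n{\psi}_E$, and translations form
a strongly continuous group of isometries of $E$. Let
$W_t=we^{-(2-\frac{t}{2T})|v|^2}$, and let $Z$ be the Banach space of continuous
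maps $f:[0,T]\times\R^3_v\to E$ with
\[
\n{f}_Z=\sup_{t,v}\ W_t(v)^{-1}\n{f(t,\cdot,v)}_E<\infty .
\]
Since $W_t\ge w\mu$, we can fix $\eta$ so small that $\n{S(t)f^{\ini}}_Z\le2M$.

For $f_1,f_2\in Z$, the $E$-valued function $Q(f_1,f_2)$ is continuous by dominated
convergence, and Lemma \ref{lem:spike} gives
\[
\n{Q(f_1,f_2)(t,\cdot,v)}_E\lesssim\lra{v}W_t(v)\n{f_1}_Z\n{f_2}_Z .
\]
Since $\mu\le W_t$ is independent of $x$, either argument may be replaced by $\mu$,
and its norm by $1$. The factor $\lra{v}$ is recovered by time integration:
\[
\int_0^t\lra{v}W_\tau\,d\tau=\lra{v}W_t\int_0^te^{-\frac{t-\tau}{2T}|v|^2}d\tau
\le\lra{v}\min\Big(T,\frac{2T}{|v|^2}\Big)W_t\le2TW_t .
\]
Consequently, on the ball $\n{f}_Z\le3M$, the map
\[
\Phi(f)=S(t)f^{\ini}+\int_0^tS(t-\tau)\big[Q(\mu,f)+Q(f,\mu)+Q(f,f)\big](\tau)\,d\tau
\]
satisfies $\n{\Phi(f)-S(t)f^{\ini}}_Z\lesssim TM^2=\theta M$ and has Lipschitz
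constant $O(TM)=O(\theta)$. For small $\theta_0$ it has a fixed point $f$, which
satisfies \eqref{eq:local}. The collision term is continuous, so $f$ is $C^1$ along
characteristics. Finally,
$\n{f(t,\cdot,v)}_{H^1}\lesssim M\eta^{-1}\delta^{-2}e^{-\frac32|v|^2}$, so dominated
convergence gives the continuity of $e^{\lra{v}^2}f$ in $L^2_vH^1_x$.
\end{proof}

\subsection{Construction of the Initial Data}
Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$.
Given $M\ge1$, let $n=\lceil M^4\rceil$ and choose $\rho,\delta>0$ with
\begin{equation}\label{eq:parameters}
M\delta^{-\frac12}\rho^{\frac32-s_0}=\alpha,\qquad \rho,\delta\le2^{-n-3}.
\end{equation}
This is possible because the first relation makes $\rho\to0$ as $\delta\to0$. With
$e_1=(1,0,0)$, define
\begin{align*}
\fr(x,v)&=M\delta^{-2}\mu(v)\,\chi(v/\delta)\,\chi(x/\rho),\\
\fb(x,v)&=M\mu(v)\,\chi(v-2e_1)\,\chi(x)\,\frac1n\sum_{k=1}^n\chi(2^kx\times v).
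\end{align*}
These functions are nonnegative and belong to $C_c^\infty(\R^6)$. They have disjoint
velocity supports, and $\fr+\fb\le Mw\mu$.

\begin{lemma}\label{lem:data}
We have
\begin{equation}\label{eq:data}
\n{e^{\lra{v}^2}\fr}_{L^2_vH^{s_0}_x}\sim\alpha,\qquad
\n{e^{\lra{v}^2}\fb}_{L^2_vH^1_x}\lesssim M^{-1}.
\end{equation}
Moreover, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:rate}
A[S(t)\fb](x,v)\ge c_0M\quad\text{for }\ 0\le t\le\tfrac1{12},\ \
|x|\le2^{-n-3},\ \ |v|\le\tfrac12 .
\end{equation}
\end{lemma}

\begin{proof}
The estimate for $\fr$ follows from
$\n{\chi(\cdot/\rho)}_{H^{s_0}}\sim\rho^{\frac32-s_0}$ and \eqref{eq:parameters}.

On the support of $\fb$ we have $1\le|v|\le3$. For such $v$, the function
$\chi(2^kx\times v)$ is supported in a tube that meets $\{|x|\le1\}$ in volume
$O(4^{-k})$. Its $x$-gradient is $O(2^k)$ and vanishes unless
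$2^{-k-1}<|x\times v|<2^{-k}$. These regions are disjoint for different $k$, so the
sum over $k$ has norm $O(n^{1/2})$ in $H^1(B(0,1))$. The second norm in
\eqref{eq:data} is therefore $O(Mn^{-1/2})=O(M^{-1})$.

Let $t,x,v$ be as in \eqref{eq:rate} and let $|u-2e_1|\le1$. Then $|x-tu|\le\frac12$
and
\[
|(x-tu)\times u|=|x\times u|\le2^{-n-1}.
\]
Hence $\fb(x-tu,u)=M\mu(u)\chi(u-2e_1)$. Since $|v-u|\ge\frac12$, this proves
\eqref{eq:rate}.
\end{proof}

\subsection{Proof of Instability}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:instability}}]
Let $\theta\le\theta_0$ be an absolute constant, to be fixed below. Take
$M\ge\max(\theta^{-1},\alpha^{-1})$, so that $\delta\le M^{-1}\le\theta$, and put
$T_*^M=T=\theta/M$. Let $f_1,f_2$ be the solutions from Proposition
\ref{prop:local} with data
\[
f_1^{\ini}=\fr+\fb,\qquad f_2^{\ini}=\fr .
\]
Then \eqref{eq:size} and \eqref{eq:close} follow from \eqref{eq:data} and the
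disjointness of the velocity supports.

Put $F_j=\mu+f_j$ and $W=we^{-\frac32|v|^2}$. Since $\mu\le\theta MW$, estimate
\eqref{eq:local} gives
\begin{equation}\label{eq:expansion}
F_j(t)=S(t)f_j^{\ini}+O(\theta M)\,W,\qquad |F_j|\lesssim MW .
\end{equation}
Consider a characteristic $(t,x_0+tv,v)$, $0\le t\le T$, with $|x_0|\le\rho/2$ and
$|v|\le\delta/2$. It stays in the region \eqref{eq:rate}. Along it,
\[
S(t)f_j^{\ini}=M\delta^{-2}\mu(v),\qquad W\le2\delta^{-2},\qquad
A[S(t)\fr]\lesssim M\delta^2\le\theta M .
\]
By \eqref{eq:expansion}, \eqref{eq:rate} and Lemma \ref{lem:spike}, along the
characteristic we thus have
\begin{gather*}
F_j=(1+O(\theta))M\delta^{-2},\qquad
|Q^+(F_j,F_j)|\lesssim M^2\le\theta M^2\delta^{-2},\\
A[F_1]\ge(c_0-C\theta)M,\qquad |A[F_2]|\le C\theta M .
\end{gather*}
All these constants are absolute. Once $\theta$ is fixed small enough,
\eqref{eq:F} yields
\begin{align*}
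\frac{d}{dt}(f_2-f_1)(t,x_0+tv,v)
&=F_1A[F_1]-F_2A[F_2]+Q^+(F_2,F_2)-Q^+(F_1,F_1)\\
&\ge\tfrac12c_0M^2\delta^{-2}.
\end{align*}
The difference vanishes at $t=0$, because $\fb(x_0,v)=0$. Hence
\[
(f_2-f_1)(T,x,v)\ge\tfrac12c_0\theta M\delta^{-2}\quad\text{for }\
|x-Tv|\le\rho/2,\ \ |v|\le\delta/2 .
\]
The Sobolev embedding $H^{s_0}(\R^3)\subset L^p(\R^3)$, with
$\frac3p=\frac32-s_0$, and \eqref{eq:parameters} now give
\[
\n{(f_2-f_1)(T)}_{L^2_vH^{s_0}_x}\gtrsim\n{(f_2-f_1)(T)}_{L^2_vL^p_x}
\gtrsim M\delta^{-2}\,\delta^{\frac32}\,\rho^{\frac32-s_0}=\alpha .
\]
This is \eqref{eq:far}.
\end{proof}

\section{Low-regularity Global Stability}\label{sec:stability}

We use three classical facts in the velocity variable (see \cite{Gra63},
\cite[Chapters 3 and 7]{CIP94} and \cite{Guo04}). The operator $K$ is bounded,
$L$ is coercive away from its kernel, and collisions conserve mass, momentum and
energy. Precisely, $\ker L$ is the range of $\PP_0$, and
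\begin{equation}\label{eq:classical}
\n{Kg}_{L^2_v}\lesssim\n{g}_{L^2_v},\qquad
(Lg,g)_{L^2_v}\gtrsim\n{\nu^{1/2}\PP_1g}_{L^2_v}^2,\qquad
\PP_0\Gamma(g,g)=0 .
\end{equation}
Throughout this section $s>1$, and we write
\[
D_v=\pa_t+v\cdot\nabla_x,\qquad \n{h}_Y=\n{\nu^{-1/2}h}_{L^2_t\HH},\qquad
\n{g}_X=\mathcal{E}(g)+\n{D_vg}_Y .
\]
We denote by $Y_0$ the Hilbert space of all $h$ with $\n{h}_Y<\infty$ and $\PP_0h=0$.

\subsection{Dissipation Estimates for the Linear Problem}

\begin{lemma}\label{lem:linear}
For $g^{\ini}\in\HH$ and $h\in Y_0$, the problem $(D_v+L)g=h$, $g(0)=g^{\ini}$, has a
unique solution $g=U(g^{\ini},h)$ in $L^\infty_{\mathrm{loc}}([0,\infty);\HH)$. It belongs
to $C([0,\infty);\HH)$, and
\[
\n{g}_X\lesssim\n{g^{\ini}}_{\HH}+\n{h}_Y .
\]
\end{lemma}

\begin{proof}
\textbf{Existence.} If $K$ is omitted, the problem is a scalar damped transport
equation for each $v$. Its explicit solution is continuous in $H^s_x$ and satisfies
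\begin{equation}\label{eq:scalar}
\frac12\frac{d}{dt}\n{g}_{H^s_x}^2+\nu\n{g}_{H^s_x}^2=(h,g)_{H^s_x}.
\end{equation}
Thus $\n{g}_{L^\infty_tH^s_x}^2+\nu\n{g}_{L^2_tH^s_x}^2\lesssim
\n{g^{\ini}}_{H^s_x}^2+\nu^{-1}\n{h}_{L^2_tH^s_x}^2$, and the right side is integrable
in $v$. This does not use $\PP_0h=0$. Since $K$ is bounded, Picard iteration with
source $h+Kg$ solves the full problem, with $g\in C([0,\infty);\HH)$ and
$\nu^{1/2}g\in L^2_t\HH$ on bounded intervals. Gronwall's lemma gives uniqueness.

\smallskip
\textbf{The microscopic part.} Integrating \eqref{eq:scalar}, with source $h+Kg$,
in $v$ gives
\[
\frac12\frac{d}{dt}\n{g}_{\HH}^2+(Lg,g)_{\HH}=(h,\PP_1g)_{\HH}.
\]
Put $q=D_vg=h-(\nu-K)\PP_1g$. By \eqref{eq:classical},
\begin{equation}\label{eq:micro}
\n{g}_{L^\infty_t\HH}+\n{\nu^{1/2}\PP_1g}_{L^2_t\HH}+\n{q}_Y
\lesssim\n{g^{\ini}}_{\HH}+\n{h}_Y .
\end{equation}

\smallskip
\textbf{The macroscopic part.} Fix $\gamma>0$, and let $\tilde g,\tilde q$ be the
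Fourier transforms in $(t,x)$ of $1_{\{t>0\}}e^{-\gamma t}g$ and
$1_{\{t>0\}}e^{-\gamma t}q$. Then
\[
\big(\gamma+i(\tau+v\cdot\xi)\big)\,\tilde g(\tau,\xi,v)
=\widehat{g^{\ini}}(\xi,v)+\tilde q(\tau,\xi,v).
\]
For $\tau\ne0$ and $\xi\ne0$, let $B$ be the unit ball in $\R^3_v$ centered at
$2\operatorname{sgn}(\tau)\,\xi/|\xi|$. On $B$ we have
$|\tau+v\cdot\xi|\ge|\tau|+|\xi|$ and $\nu\sim1$. A nonzero polynomial cannot vanish
on a ball, so $\n{p}_{L^2_v}\lesssim\n{p}_{L^2(B)}$ for $p$ in the finite-dimensional
space $\ker L$. The constant does not depend on $(\tau,\xi)$, because $\ker L$ is
invariant under rotations. Therefore
\[
\n{\PP_0\tilde g}_{L^2_v}\lesssim\n{\PP_1\tilde g}_{L^2_v}+\n{\tilde g}_{L^2(B)}
\lesssim\n{\PP_1\tilde g}_{L^2_v}
+\frac{\n{\nu^{-1/2}\tilde q}_{L^2_v}+\n{\widehat{g^{\ini}}}_{L^2_v}}{|\tau|+|\xi|}.
\]
The symbol $m=|\xi|/\lra{\xi}$ of $\Lambda$ satisfies
\[
m\le1,\qquad\frac{m}{|\tau|+|\xi|}\le1,\qquad
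\int_\R\frac{m^2\,d\tau}{(|\tau|+|\xi|)^2}=\frac{2|\xi|}{\lra{\xi}^2}\le1 .
\]
Multiply by $m\lra{\xi}^s$, take the norm in $L^2_{\tau,\xi}$, and let $\gamma\to0$. By
Plancherel's theorem and monotone convergence,
\[
\n{\Lambda\PP_0g}_{L^2_t\HH}\lesssim\n{\PP_1g}_{L^2_t\HH}+\n{q}_Y+\n{g^{\ini}}_{\HH}.
\]
Together with \eqref{eq:micro}, this proves the lemma.
\end{proof}

\subsection{Bilinear Estimates by Slicing}
Let $\Lambda'$ be the Fourier multiplier $|\zeta|/\lra{\zeta}$ on $\R^2$. With the
unitary Fourier transform, set
\[
J(\phi)=(\Lambda'\phi,\phi)_{H^s(\R^2)}
=\int_{\R^2}|\zeta|\lra{\zeta}^{2s-1}|\hat\phi(\zeta)|^2\,d\zeta .
\]

\begin{lemma}[Products on a plane]\label{lem:plane}
For $\phi,\psi\in H^s(\R^2)$, we have $\n{\phi\psi}_{H^s(\R^2)}^2\lesssim J(\phi)J(\psi)$.
\end{lemma}

\begin{proof}
Clearly $J(\phi)$ controls $\n{\phi}_{\dot H^s}^2$ and $\n{\phi}_{\dot H^{1/2}}^2$, and the
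latter controls $\n{\phi}_{L^4}^2$ by Sobolev embedding. By Cauchy--Schwarz, $J(\phi)$
also controls $\n{\hat\phi}_{L^1}^2$, since
$\int_{\R^2}|\zeta|^{-1}\lra{\zeta}^{1-2s}d\zeta<\infty$ for $s>1$. Now use
$\n{\phi\psi}_{L^2}\le\n{\phi}_{L^4}\n{\psi}_{L^4}$ and
\[
\n{\phi\psi}_{\dot H^s}\lesssim\n{\phi}_{\dot H^s}\n{\hat\psi}_{L^1}
+\n{\hat\phi}_{L^1}\n{\psi}_{\dot H^s},
\]
which follows from $|\zeta_1+\zeta_2|^s\lesssim|\zeta_1|^s+|\zeta_2|^s$ and Young's
inequality.
\end{proof}

For $v\in\R^3$ and a scalar function $\phi\in C([0,\infty);H^s(\R^3))$ with
$\Lambda\phi,\,D_v\phi\in L^2_tH^s_x$, put
\[
[\phi]_v=\n{\phi(0)}_{H^s_x}^2+2\n{\Lambda\phi}_{L^2_tH^s_x}\n{D_v\phi}_{L^2_tH^s_x}.
\]

\begin{lemma}[Products of transported functions]\label{lem:product}
Whenever $[\phi]_v$ and $[\psi]_u$ are defined,
\[
|v-u|\,\n{\phi\psi}_{L^2_tH^s_x}^2\lesssim[\phi]_v\,[\psi]_u .
\]
\end{lemma}

\begin{proof}
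We may assume $v\ne u$ and, after a rotation,
$v_1-u_1=v_2-u_2=|v-u|/\sqrt2$. Since
$\lra{\xi}^{2s}\lesssim\lra{(\xi_2,\xi_3)}^{2s}+\lra{(\xi_1,\xi_3)}^{2s}$, it suffices to
estimate $\phi\psi$ in $L^2_tL^2_{x_1}H^s_{x_2,x_3}$ and in
$L^2_tL^2_{x_2}H^s_{x_1,x_3}$. The two cases are symmetric. We treat the first, and
write $x=(y,x')\in\R\times\R^2$.

Let $\phi^\sharp(t,x)=\phi(t,x+tv)$, so that $\pa_t\phi^\sharp=(D_v\phi)^\sharp$. By
Fubini's theorem, $t\mapsto\phi^\sharp(t,y,\cdot)$ belongs to
$H^1_{\mathrm{loc}}([0,\infty);H^s(\R^2))$ for almost every $y$. Differentiating $J$
along this curve gives $J(\phi^\sharp(t,y,\cdot))\le a(y)$, where
\[
a(y)=J(\phi(0,y,\cdot))+2\int_0^\infty\n{\Lambda'\phi^\sharp(\tau,y,\cdot)}_{H^s(\R^2)}
\n{\pa_\tau\phi^\sharp(\tau,y,\cdot)}_{H^s(\R^2)}\,d\tau .
\]
The symbols $\lra{\xi}^s$ and $|\xi|/\lra{\xi}$ increase with $|\xi|$, so
Cauchy--Schwarz gives $\int_\R a\le[\phi]_v$. As $J$ is translation invariant,
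\[
J(\phi(t,y,\cdot))\le a(y-tv_1)\quad\text{for almost every }(t,y).
\]
In the same way $J(\psi(t,y,\cdot))\le b(y-tu_1)$ with $\int_\R b\le[\psi]_u$. By Lemma
\ref{lem:plane} and the change of variables $(t,y)\mapsto(y-tv_1,y-tu_1)$,
\[
\n{\phi\psi}_{L^2_tL^2_yH^s_{x'}}^2\lesssim\iint_{\R^2}a(y-tv_1)\,b(y-tu_1)\,dy\,dt
\le\frac{[\phi]_v\,[\psi]_u}{|v_1-u_1|}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bilinear}
If $g_1,g_2\in C([0,\infty);\HH)$ have finite $X$-norm, then
\[
\n{\Gamma(g_1,g_2)}_Y\lesssim\n{g_1}_X\n{g_2}_X .
\]
\end{proposition}

\begin{proof}
Regard $g_j(v)$ as a function of $(t,x)$, and put
$\Pi(v,u)=\n{g_1(v)g_2(u)}_{L^2_tH^s_x}$. Since $\mu(v^*)\mu(u^*)=\mu(v)\mu(u)$,
Minkowski's inequality gives
\[
\n{\Gamma(g_1,g_2)(v)}_{L^2_tH^s_x}\le\iint|(v-u)\cdot\omega|\,\mu^{1/2}(u)
\big[\Pi(v^*,u^*)+\Pi(v,u)\big]\,d\omega\,du .
\]
Apply Cauchy--Schwarz, noting that
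$\iint|(v-u)\cdot\omega|\,\mu(u)\,d\omega\,du=\nu(v)$, and integrate in $v$. The map
$(v,u)\mapsto(v^*,u^*)$ preserves the measure $|(v-u)\cdot\omega|\,du\,dv$. Hence, by
Lemma \ref{lem:product},
\[
\n{\Gamma(g_1,g_2)}_Y^2\lesssim\iint|v-u|\,\Pi(v,u)^2\,du\,dv
\lesssim\prod_{j=1,2}\int_{\R^3}[g_j(v)]_v\,dv .
\]
Finally,
\[
\int_{\R^3}[g(v)]_v\,dv\le\n{g(0)}_{\HH}^2
+2\n{\nu^{1/2}\Lambda g}_{L^2_t\HH}\n{D_vg}_Y\lesssim\n{g}_X^2,
\]
because $\n{\nu^{1/2}\Lambda g}_{\HH}\lesssim\n{\nu^{1/2}\PP_1g}_{\HH}+\n{\Lambda\PP_0g}_{\HH}$.
\end{proof}

\subsection{Proof of Global Stability}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:stability}}]
We solve for the source term. For $g^{\ini}\in\HH$ and $h\in Y_0$, define
\[
\Psi(g^{\ini},h)=\Gamma(g,g),\qquad g=U(g^{\ini},h).
\]
By \eqref{eq:classical}, Lemma \ref{lem:linear} and Proposition
\ref{prop:bilinear}, $\Psi$ is a bounded quadratic map from $\HH\times Y_0$ to $Y_0$.
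So there is $\ve_0>0$ such that, when all data and sources have norm at most $\ve_0$,
\begin{align}
\n{\Psi(g^{\ini},h)}_Y&\le\tfrac12\ve_0,\label{eq:into}\\
\n{\Psi(g_1^{\ini},h_1)-\Psi(g_2^{\ini},h_2)}_Y
&\le\tfrac12\big(\n{g_1^{\ini}-g_2^{\ini}}_{\HH}+\n{h_1-h_2}_Y\big).\label{eq:contract}
\end{align}
Thus $\Psi(g^{\ini},\cdot)$ has exactly one fixed point $h$ with $\n{h}_Y\le\ve_0$, and
$g=U(g^{\ini},h)$ solves \eqref{eq:g}.

By \eqref{eq:contract}, two fixed points satisfy
$\n{h_1-h_2}_Y\le\n{g_1^{\ini}-g_2^{\ini}}_{\HH}$, and Lemma \ref{lem:linear} gives the
Lipschitz bound for $\mathcal{E}(g_1-g_2)$. Since $\mathcal{N}(g)=\n{h}_Y$, the choice
$g_2^{\ini}=0$ gives $\mathcal{E}(g)+\mathcal{N}(g)\le C_0\n{g^{\ini}}_{\HH}$.

For uniqueness, let $\bar g$ be any solution in the stated class with datum
$g^{\ini}$, and put $h_T=1_{[0,T]}(t)\,\Gamma(\bar g,\bar g)\in Y_0$. By uniqueness for the
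linear problem, $\bar g=U(g^{\ini},h_T)$ on $[0,T]$, so
$h_T=1_{[0,T]}\Psi(g^{\ini},h_T)$. By \eqref{eq:into}, $\n{h_T}_Y\le\ve_0$ implies
$\n{h_T}_Y\le\ve_0/2$. The function $T\mapsto\n{h_T}_Y$ is continuous and vanishes at
$T=0$, so it never exceeds $\ve_0/2$. Hence $\Gamma(\bar g,\bar g)$ is the fixed point
found above, and $\bar g=g$.

The statements about $f$ follow because $e^{\lra{v}^2}f=e\cdot g$.
\end{proof}

\end{document}
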